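\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Exact return distributions in the dog-flea model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of Ehrenfest's dog-flea model have suggested that the returns, that is, the differences between consecutive fluctuation lengths, approach a $q$-Gaussian with $q=(\tau+2)/\tau\simeq2.32$ as the system size $N$ grows. We calculate the return distribution exactly, for every even $N$ and in the limit $N\to\infty$. The limit has $\tau=3/2$ and the tail of a $q$-Gaussian with $q=7/3$, but it is not a $q$-Gaussian: the smallest worst-case error that any $q$-Gaussian can achieve is a factor of about $1.48$. For finite systems we derive an elementary formula without adjustable parameters and prove that its relative error is $O(1/N)$ uniformly, from the central peak to arbitrarily large returns. The cutoff is exponential, and the total variation distance to the limit decays as $N^{-1/2}$. Finally, we show that exactly $q$-Gaussian returns are impossible for the fluctuation lengths of any Markov chain with detailed balance, and for independent continuous avalanche sizes.
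\end{abstract}

\end{frontmatter}

\section{Introduction}

Self-organized criticality (SOC) was proposed by Bak, Tang and Wiesenfeld \cite{BTW} to explain how slowly driven systems produce avalanches of all sizes although no parameter is tuned. Most SOC models can only be simulated, and minimal models that can be treated analytically therefore serve as tests of general claims about avalanche statistics \cite{Dhar,Flyvbjerg}.

One of these is the dog-flea model of P. and T. Ehrenfest \cite{Ehrenfest}, whose transition probabilities were found by Kac \cite{Kac} and whose recurrence times have a long history \cite{BellmanHarris,Bingham}. Nagler, Hauert and Schuster \cite{Nagler,Hauert} interpreted its fluctuations around equilibrium as avalanches. From a Fokker-Planck description they found that the fluctuation length $\lambda$ follows a power law $P(\lambda)\sim\lambda^{-\tau}$ with an exponential cutoff.

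Caruso \emph{et al.} \cite{Caruso} proposed to characterize avalanching systems by their returns $x$, the differences between the sizes of consecutive avalanches. For independent sizes with a pure power-law density they obtained a hypergeometric return distribution, and they fitted it by the $q$-Gaussian of nonextensive statistical mechanics \cite{Tsallis},
\begin{equation}\label{eq:qG}
P(x)=P(0)\left[1+\beta(q-1)x^{2}\right]^{1/(1-q)}.
\end{equation}
Their empirical relation between $q$ and $\tau$ was applied to the dog-flea model in Ref.~\cite{BT09}. Celikoglu, Tirnakli and Queir\'os \cite{CTQ} then matched the tails of the two distributions and obtained
\begin{equation}\label{eq:qtau}
q=\frac{\tau+2}{\tau},
\end{equation}
noting that the $q$-Gaussian shape itself is an approximation in their calculation. For the dog-flea model with $N=10^{6}$ fleas, Bakar and Tirnakli \cite{BT10} reported $\tau\simeq1.517$ and $q=2.32$, and concluded from their simulations that the return distribution converges to Eq.~(\ref{eq:qG}) over its whole range. Tirnakli, Tsallis and Ay \cite{TTA} later used this form in a numerical study of large deviations and called for an analytical treatment.

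Finite systems were described in Refs.~\cite{CTQ,BT10} by the fitting function
\begin{equation}\label{eq:cross}
P(x)=P(0)\left[1-\frac{a_q}{a_1}+\frac{a_q}{a_1}\,e^{(q-1)a_1x^{2}}\right]^{1/(1-q)},
\qquad a_q\ge a_1>0,\quad q>1,
\end{equation}
which reduces to Eq.~(\ref{eq:qG}) as $a_1\to0$. The fits gave $a_1\propto N^{-2}$, and this was taken as the rate at which finite-size effects disappear \cite{BT10}.

Our task is to replace these fits by a solution of the model. Fluctuation lengths are even, so a return has the form $x=\pm2k$. Put $u_k=4^{-k}\binom{2k}{k}$ and $t=-2k\ln(1-2/N)$. Our main result is that, uniformly in all integers $k\ge0$,
\begin{equation}\label{eq:main}
P(x=\pm2k)=\left[\frac{u_k}{2k-1}\,\Phi(t)-\frac{4}{\pi(4k^{2}-1)}\,\Psi(t)\right]\left[1+O(N^{-1})\right],
\end{equation}
where
\begin{equation}\label{eq:PhiPsi}
\Phi(t)=e^{t/2}\left(\frac{t}{\sinh t}\right)^{3/2},\qquad
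\Psi(t)=\frac{t^{2}\cosh t}{\sinh^{2}t},\qquad \Phi(0)=\Psi(0)=1.
\end{equation}
This proves Eq.~(\ref{eq:qtau}) for the model as a relation between tail exponents, and it shows that neither Eq.~(\ref{eq:qG}) nor Eq.~(\ref{eq:cross}) is the return distribution.

The exponent $3/2$ and the spectrum of the model are classical. So is $t^{-3/2}\Phi(t)$, which is the excursion length density of the Ornstein-Uhlenbeck process \cite{PitmanYor}, the continuum limit underlying Refs.~\cite{Nagler,Hauert}. To our knowledge, the return distribution of the model, the uniform error estimate and the impossibility results below are new.

The model is defined in the next section. We then treat the infinite system, the finite system and more general systems, in this order, and close with a summary. One estimate is proved in the Appendix. No simulations are used, and the decimals in our results are values of the stated expressions.

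\section{Dog-flea model}

Two dogs $A$ and $B$ carry $N=2n$ fleas, with $n\ge2$. At each step one flea, selected uniformly, changes dog. The excess $\ell=N_A-n$ on dog $A$ thus moves to $\ell\pm1$ with probability $(n\mp\ell)/(2n)$. A fluctuation is the part of the trajectory between two successive visits to $\ell=0$, and its length $\lambda$ is the number of its steps. Leaving the first step uncounted would not change the returns, and a different unit of length would only rescale $x$.

By the strong Markov property, the successive lengths $\lambda_1,\lambda_2,\dots$ are independent and identically distributed. The return $x=\lambda_{j+1}-\lambda_j$ is therefore symmetric and needs no centering. Writing $f_n(k)=P(\lambda=2k)$ and $R_n(k)=P(x=2k)$, we have
\begin{equation}\label{eq:conv}
R_n(k)=R_n(-k)=\sum_{j\ge1}f_n(j)f_n(j+k),\qquad k\ge0 .
\end{equation}

The steps of a positive fluctuation of length $2k$ can be matched into $k$ pairs $\ell\to\ell+1$, $\ell+1\to\ell$. Such a pair has weight
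\begin{equation}\label{eq:pair}
\frac{(n-\ell)(n+\ell+1)}{4n^{2}}=\frac14\left[1+\frac1n-\frac{\ell(\ell+1)}{n^{2}}\right],
\end{equation}
and negative fluctuations are mirror images of positive ones. In particular, $f_n(1)=(1+1/n)/2$ and $f_n(2)\ge1/8$.

In asymptotic statements $N$ is taken sufficiently large. Unless stated otherwise, the constants $C$ and those implied by $O(\cdot)$ depend neither on $N$, nor on $k$, nor on any summation index.

\section{Fluctuation length and return distributions}

\subsection{Infinite system size}

By Eq.~(\ref{eq:pair}), $f_n(k)$ converges to the first return probability of the simple random walk \cite{Feller},
\begin{equation}\label{eq:finf}
f_\infty(k)=\frac{u_k}{2k-1},\qquad \sum_{k\ge1}f_\infty(k)z^{k}=1-\sqrt{1-z}.
\end{equation}
Wallis' inequalities $[\pi(k+\frac12)]^{-1/2}\le u_k\le(\pi k)^{-1/2}$ give, for $k\ge1$,
\begin{equation}\label{eq:wallis}
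1\le2\sqrt{\pi}\,k^{3/2}f_\infty(k)\le\left(1-\frac1{2k}\right)^{-1},
\end{equation}
so that $\tau=3/2$.

Since $f_\infty$ has total mass one, $f_n\to f_\infty$ in total variation. Hence $R_n$ converges to the distribution $R_\infty$ with characteristic function
\[
\left|1-\sqrt{1-e^{i\omega}}\right|^{2}=1-2\,\mathrm{Re}\sqrt{1-e^{i\omega}}+2\left|\sin(\omega/2)\right| .
\]
The $k$th Fourier coefficient of the last term is $-4/[\pi(4k^{2}-1)]$. That of the first two terms is $f_\infty(|k|)$ for $k\ne0$ and $-1$ for $k=0$. Therefore
\begin{equation}\label{eq:Rinf}
R_\infty(k)=\frac{u_k}{2k-1}-\frac{4}{\pi(4k^{2}-1)},\qquad k\ge0 .
\end{equation}
Thus $R_\infty(0)=4/\pi-1$, $R_\infty(1)=1/2-4/(3\pi)$, and
\begin{equation}\label{eq:tail}
R_\infty(k)=\frac{k^{-3/2}}{2\sqrt\pi}\left[1-\frac{2}{\sqrt{\pi k}}+O(k^{-1})\right].
\end{equation}
A $q$-Gaussian has this tail exponent only for $q=7/3$, in agreement with Eq.~(\ref{eq:qtau}). Its relative correction to the power law is of order $k^{-2}$, however, whereas that in Eq.~(\ref{eq:tail}) is of order $k^{-1/2}$.

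The discrepancy can be measured exactly. Define
\[
Q_0(k)=\left[R_\infty(0)^{-4/3}+(4\pi)^{2/3}k^{2}\right]^{-3/4},\qquad
\Lambda=\frac{Q_0(1)}{R_\infty(1)}\simeq2.18 .
\]
If $Q$ ranges over all functions (\ref{eq:qG}), with $q$, $\beta$ and $P(0)$ all free, then
\begin{equation}\label{eq:minimax}
\min_{Q}\ \sup_{k}\ \max\left\{\frac{Q(k)}{R_\infty(k)},\frac{R_\infty(k)}{Q(k)}\right\}=\sqrt\Lambda\simeq1.48 .
\end{equation}

To prove the lower bound, let the supremum be $L<\infty$. This forces $q=7/3$, so $Q(k)^{-4/3}=a+bk^{2}$. The cases $k=0$, $k\to\infty$ and $k=1$ give, respectively,
\[
a\le L^{4/3}R_\infty(0)^{-4/3},\qquad b\le L^{4/3}(4\pi)^{2/3},\qquad a+b\ge L^{-4/3}R_\infty(1)^{-4/3}.
\]
Together these imply $L^{2}\ge\Lambda$.

The bound is attained by $Q=Q_0/\sqrt\Lambda$, because $1\le Q_0/R_\infty\le\Lambda$ for all $k$. Indeed, this ratio equals $1$ and $\Lambda$ at $k=0$ and $1$, and about $2.09$ and $1.91$ at $k=2$ and $3$. For $k\ge4$ put $v_k=(2k+1)u_k$, so that $R_\infty/f_\infty=1-4/(\pi v_k)$. The recursion $v_{k+1}=v_k(2k+3)/(2k+2)$ shows that $315/128=v_4\le v_k\le k$, and hence
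\[
0.48\le R_\infty(k)/f_\infty(k)\le1-1/k .
\]
Also $2\sqrt\pi\,k^{3/2}Q_0(k)=(1+\gamma k^{-2})^{-3/4}$ with $\gamma\simeq1.04$, so Eq.~(\ref{eq:wallis}) gives $1-1/k\le Q_0/f_\infty\le1$. Consequently $1\le Q_0/R_\infty\le1/0.48<\Lambda$.

Equation (\ref{eq:Rinf}) also determines the large deviations. A sum $Y_M$ of $M$ consecutive returns equals $\lambda_{M+1}-\lambda_1$, and so has the distribution of a single return. Both terms of Eq.~(\ref{eq:Rinf}) telescope when summed. For $z>0$ and $k=\lfloor Mz/2\rfloor$ we obtain
\begin{equation}\label{eq:LD}
P(Y_M/M>z)=u_k-\frac{2}{\pi(2k+1)}
=\sqrt{\frac{2}{\pi Mz}}-\frac{2}{\pi Mz}+O\!\left((Mz)^{-3/2}\right).
\end{equation}
The leading term proves the $M^{-1/2}$ decay that was observed in Ref.~\cite{TTA} and described there by a $q$-exponential of index $3$, that is, by a multiple of $(1+2rM)^{-1/2}$. That form cannot be exact, since its expansion has no term in $M^{-1}$.

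\subsection{Finite system size}

For $0\le i\le n-1$ define
\[
y_i=\frac{2i+1}{n},\qquad\theta_i=1-y_i,\qquad c_i=\frac{v_i\,v_{n-1-i}}{n^{2}} .
\]
Let $F(z)=\sum_kf_n(k)z^{2k}$ and $\rho(s)=\Gamma(s+\frac12)/\Gamma(s)$. For every $n\ge2$, the two distributions are exactly
\begin{align}
f_n(k)&=\sum_{i=0}^{n-1}c_i\,\theta_i^{2k-2},&&k\ge1,\label{eq:fn}\\
R_n(k)&=\sum_{i=0}^{n-1}c_i\,\theta_i^{2k-2}F(\theta_i),&&k\ge0,\label{eq:Rn}
\end{align}
where a term with $\theta_i=0$ is read by continuity. The even function $F$ is given by
\begin{equation}\label{eq:F}
1-F(z)=\frac{2z}{n}\,\rho(s)\,\rho\!\left(s+n+\tfrac12\right),\qquad s=\frac{n(1-z)}{2z},\quad0<z<1 .
\end{equation}

We derive these formulas from Kac's spectrum \cite{Kac}. Record the positions of the fleas by $\sigma\in\{\pm1\}^{N}$. For each set $S$ of fleas, $\chi_S(\sigma)=\prod_{a\in S}\sigma_a$ is an eigenfunction of the dynamics with eigenvalue $1-|S|/n$. The $m$-step transition probability is therefore $2^{-N}\sum_S(1-|S|/n)^{m}\chi_S(\sigma)\chi_S(\sigma')$.

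If $\sigma$ has $\ell=0$, then $\sum_S\chi_S(\sigma)z^{|S|}=(1-z^{2})^{n}$. By permutation symmetry, the mean of $\chi_S$ over such $\sigma$ is zero for odd $|S|$ and $(-1)^{j}\binom nj/\binom{2n}{2j}$ for $|S|=2j$. The probability of going from $\ell=0$ to $\ell=0$ in $m$ steps is thus
\[
p_m=u_n\sum_{j=0}^{n}\frac{\binom nj^{2}}{\binom{2n}{2j}}\,\eta_j^{m}=\sum_{j=0}^{n}u_ju_{n-j}\,\eta_j^{m},\qquad\eta_j=1-\frac{2j}{n}.
\]
Its generating function factorizes:
\begin{equation}\label{eq:G}
G(\zeta)=\sum_{m\ge0}\frac{p_m}{\zeta^{m+1}}=\sum_{j=0}^{n}\frac{u_ju_{n-j}}{\zeta-\eta_j}
=\frac{\prod_{i=0}^{n-1}(\zeta-\theta_i)}{\prod_{j=0}^{n}(\zeta-\eta_j)} .
\end{equation}
To verify the last equality, note that the quotient vanishes at infinity and has residue $(\frac12)_j(\frac12)_{n-j}/[j!\,(n-j)!]=u_ju_{n-j}$ at $\eta_j$, where $(a)_j$ is the rising factorial.

The renewal equation $\sum_mp_mz^{m}=1/[1-F(z)]$ says that $1-F(z)=z/G(1/z)$. Since $1/z-\eta_j=2(s+j)/n$ and $1/z-\theta_i=2(s+i+\frac12)/n$, this is Eq.~(\ref{eq:F}). Next, $1/G$ is odd, behaves as $\zeta$ at infinity, and has residue
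\[
-\frac{4}{n^{2}}\,\frac{(\frac12)_{i+1}(\frac12)_{n-i}}{i!\,(n-1-i)!}=-c_i
\]
at $\theta_i$. Hence $1/G(\zeta)=\zeta-\sum_ic_i/(\zeta-\theta_i)$, and $F(z)=z^{2}\sum_ic_i/(1-\theta_iz)$. This proves Eq.~(\ref{eq:fn}). Inserting it for $f_n(j+k)$ in Eq.~(\ref{eq:conv}) proves Eq.~(\ref{eq:Rn}).

We now prove Eq.~(\ref{eq:main}), together with its counterpart for the lengths,
\begin{equation}\label{eq:funif}
f_n(k)=f_\infty(k)\,\Phi(t)\left[1+O(1/n)\right],\qquad k\ge1 .
\end{equation}
First let $k\ge2$, and put $D_n=f_n-R_n$. The symmetry $i\to n-1-i$ gives
\begin{equation}\label{eq:half}
f_n(k)=2\sum_{y_i<1}c_i\theta_i^{2k-2},\qquad D_n(k)=2\sum_{y_i<1}c_i\,[1-F(\theta_i)]\,\theta_i^{2k-2}.
\end{equation}
All terms are positive, so a uniform relative error in the coefficients carries over to the sums.

Write $\rho(s)=\sqrt s\,e^{-\varepsilon(s)}$. Stirling's expansions of $\ln\Gamma$ and of its derivative give $\varepsilon(\infty)=0$ and $\varepsilon'(s)=O(s^{-2})$ for $s\ge\frac12$. It follows that
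\begin{equation}\label{eq:eps}
|\varepsilon(s)-\varepsilon(s')|\le C\,|1/s-1/s'|,\qquad\tfrac12\le s,s'\le\infty .
\end{equation}
From $\rho(i+\frac12)=1/(\sqrt\pi\,u_i)$ we get $v_i=\sqrt{2(2i+1)/\pi}\;e^{\varepsilon(i+1/2)}$. For $y_i<1$ we have $n-i-\frac12>n/2$, and therefore
\begin{equation}\label{eq:ci}
c_i=\frac{2}{\pi n}\sqrt{y_i(2-y_i)}\;e^{\varepsilon(i+1/2)}\left[1+O(1/n)\right].
\end{equation}
At $z=\theta_i$, the variable $s$ of Eq.~(\ref{eq:F}) is $s_i=ny_i/(2\theta_i)$, and $s_i+n=n(2-y_i)/(2\theta_i)$. As $\rho(s_i+n+\frac12)=\sqrt{s_i+n}\,[1+O(1/n)]$, we find
\begin{equation}\label{eq:Fi}
1-F(\theta_i)=\sqrt{y_i(2-y_i)}\;e^{-\varepsilon(s_i)}\left[1+O(1/n)\right].
\end{equation}

For small $i$, which dominate the tail, the exponential factors in Eqs.~(\ref{eq:ci}) and (\ref{eq:Fi}) do not tend to one. The key point is that they cancel each other. Indeed, $1/(i+\frac12)-1/s_i=2/n$ for every $i$, so Eq.~(\ref{eq:eps}) yields
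\begin{equation}\label{eq:cancel}
c_i\,[1-F(\theta_i)]=\frac{2}{\pi n}\,y_i(2-y_i)\left[1+O(1/n)\right].
\end{equation}
Up to factors $1+O(1/n)$, the sums $f_n(k)$ and $D_n(k)$ are thus the cases $\alpha=\frac12$ and $\alpha=1$ of
\begin{equation}\label{eq:S}
S_\alpha=\frac{4}{\pi n^{1+\alpha}}\sum_{y_i<1}w_i\,(2-y_i)^{\alpha}(1-y_i)^{2k-2},
\end{equation}
where $w_i=\sqrt{\pi/2}\,v_i$ for $\alpha=\frac12$ and $w_i=2i+1$ for $\alpha=1$. In the Appendix we prove that
\begin{equation}\label{eq:Sest}
S_{1/2}=f_\infty(k)\Phi(t)\left[1+O(1/n)\right],\qquad
S_1=\frac{4\,\Psi(t)}{\pi(4k^{2}-1)}\left[1+O(1/n)\right].
\end{equation}
This gives Eq.~(\ref{eq:funif}) for $k\ge2$. The case $k=1$ follows from $f_n(1)=(1+1/n)/2$.

Since $0\le D_n\le f_n$, Eq.~(\ref{eq:Sest}) also shows that $R_n(k)$ differs from the first bracket of Eq.~(\ref{eq:main}) by $O(f_n(k)/n)$. We must check that this error is small compared with $R_n(k)$ itself. By Eq.~(\ref{eq:fn}) and the Cauchy-Schwarz inequality, $f_n(k+1)/f_n(k)$ is nondecreasing in $k$. Hence
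\[
R_n(k)\ge f_n(1)f_n(k+1)\ge f_n(2)f_n(k)\ge f_n(k)/8 ,
\]
which proves Eq.~(\ref{eq:main}) for $k\ge2$.

For $k=0$ and $1$, note that $\Phi$ is bounded and $|\Phi(t)-1|\le Ct$. Equation (\ref{eq:funif}) then gives
\begin{equation}\label{eq:dom}
f_n(j)\le Cf_\infty(j),\qquad|f_n(j)-f_\infty(j)|\le Cjf_\infty(j)/n .
\end{equation}
As $\sum_jjf_\infty(j)^{2}$ converges, Eq.~(\ref{eq:conv}) gives $R_n(k)=R_\infty(k)+O(1/n)$. For these two values of $k$ the first bracket of Eq.~(\ref{eq:main}) is also $R_\infty(k)+O(1/n)$, and $R_\infty(k)>0$. This completes the proof of Eq.~(\ref{eq:main}).

The order of the error in Eq.~(\ref{eq:main}) is sharp. For fixed $j$, Eq.~(\ref{eq:pair}) shows that $n[f_n(j)-f_\infty(j)]\to jf_\infty(j)$. Induction gives $\sum_{j\le J}jf_\infty(j)^{2}=Ju_J^{2}$, which tends to $1/\pi$. By Eq.~(\ref{eq:dom}) and dominated convergence,
\begin{equation}\label{eq:peak}
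R_n(0)=\frac4\pi-1+\frac{4}{\pi N}+o(N^{-1}),
\end{equation}
while the first bracket of Eq.~(\ref{eq:main}) equals $4/\pi-1$ at $k=0$.

The solution differs from the fitting function (\ref{eq:cross}) in two ways. First, at fixed $N$ the tail of Eq.~(\ref{eq:Rn}) is asymptotically proportional to $(1-2/N)^{|x|}$, whereas Eq.~(\ref{eq:cross}) has a Gaussian tail.

Second, Eq.~(\ref{eq:cross}) never exceeds its limit for $a_1\to0$, because $e^{z}\ge1+z$. The true distribution overshoots its limit. If $N\to\infty$ with $2|x|/N\to t>0$, Eq.~(\ref{eq:main}) gives $R_n/R_\infty\to\Phi(t)$. The function $\ln\Phi$ starts from zero with slope $\frac12$, is strictly concave and tends to $-\infty$. Hence $\Phi>1$ precisely on an interval $0<t<t_*$, where $t_*\simeq2.31$. For example, $\Phi(1)\simeq1.29$, so returns of size about $N/2$ are some $29\%$ more frequent than in the infinite system.

The overall size of the finite-size effect is measured by the total variation distance, for which we obtain
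\begin{equation}\label{eq:TV}
\frac12\sum_{k=-\infty}^{\infty}|R_n(k)-R_\infty(k)|=\frac{\kappa+o(1)}{\sqrt N},\qquad
\kappa=\int_0^\infty\frac{|\Phi(t)-1|}{\sqrt\pi\,t^{3/2}}\,dt\simeq1.17 .
\end{equation}
To see this, write $t=k\delta$ with $\delta=-2\ln(1-2/N)\sim4/N$. The error factor in Eq.~(\ref{eq:main}) and the term $k=0$ contribute $O(1/N)$ to the sum. So does the term containing $\Psi$, since $|\Psi(t)-1|\le C\min(t^{2},1)$. By Eq.~(\ref{eq:wallis}), replacing $f_\infty(k)$ by $k^{-3/2}/(2\sqrt\pi)$ costs $O(\sum_kk^{-5/2}k\delta)=O(1/N)$. What remains is
\[
\frac{\sqrt\delta}{2\sqrt\pi}\;\delta\sum_{k\ge1}\frac{|\Phi(k\delta)-1|}{(k\delta)^{3/2}} .
\]
This Riemann sum converges to the corresponding integral, because the integrand is continuous and bounded by the decreasing integrable function $C\min(t^{-1/2},t^{-3/2})$. Finally, $t^{-3/2}(\Phi-1)$ has the primitive $H(t)=2t^{-1/2}-2^{3/2}(e^{2t}-1)^{-1/2}$, which vanishes at $0$ and at $\infty$. Thus $\kappa=2H(t_*)/\sqrt\pi$.

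The law $a_1\propto N^{-2}$ of Ref.~\cite{BT10} is consistent with these results, since $a_1$ multiplies $x^{2}$ and the cutoff lies at $|x|$ of order $N$. It describes the position of the cutoff. The probabilities themselves converge at the slower rates (\ref{eq:peak}) and (\ref{eq:TV}).

\subsection{Other systems}

The failure of the $q$-Gaussian form does not depend on the details of the model. We prove two general statements.

(i) \emph{Let $\lambda_1,\lambda_2,\dots$ be the times between successive visits to a state $o$ of an irreducible recurrent Markov chain, on a finite or countable state space, that satisfies detailed balance. Let $d\in\{1,2\}$ be its period. Then no $q$-Gaussian with $1\le q<3$, and no function of the form (\ref{eq:cross}), agrees with the return probabilities at all sufficiently large multiples of $d$.}

We start from the standard spectral representation of passage times in reversible chains \cite{Keilson,EZhou}. Let $p(a,b)$ be the transition probabilities, and let $\varpi$ be the reversible measure with $\varpi(o)=1$. The transition operator $T$ restricted to the states other than $o$ is a self-adjoint contraction on $L^{2}(\varpi)$. The function $\varphi(a)=p(a,o)$ belongs to this space, because $\varpi(a)p(a,o)=p(o,a)$. The same identity and the spectral theorem give
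\[
P(\lambda=m)=\langle\varphi,T^{m-2}\varphi\rangle=\int_{[-1,1]}\theta^{m-2}\,d\mu(\theta),\qquad m\ge2,
\]
with a finite positive measure $\mu$. With $F(z)=\sum_mP(\lambda=m)z^{m}$, it follows that $P(x=m)=\int\theta^{m-2}F(\theta)\,d\mu(\theta)$ for $m\ge2$. We have $F\ge0$ on $[0,1]$, and on all of $[-1,1]$ if $d=2$. In the variable $\xi=\theta^{d}$, therefore,
\begin{equation}\label{eq:moment}
P(x=dk)=\int_{[-1,1]}\xi^{k-2}\,d\nu(\xi),\qquad k\ge2,
\end{equation}
where $\nu$ is a finite signed measure that is nonnegative on $(0,1)$.

A $q$-Gaussian with $q>1$ is a positive multiple of $(k^{2}+a^{2})^{-b-1/2}$, with $a>0$ and $b+\frac12=1/(q-1)$. By Eq.~6.623.1 of Ref.~\cite{GR},
\[
(k^{2}+a^{2})^{-b-1/2}=\frac{\sqrt\pi}{(2a)^{b}\,\Gamma(b+\frac12)}\int_0^\infty e^{-ks}s^{b}J_b(as)\,ds .
\]
Put $\xi=e^{-s}$. For any $k_0\ge2$, the values at $k=k_0,k_0+1,\dots$ are then the moments of a finite signed measure on $(0,1)$. Its density is negative on some intervals, because the Bessel function $J_b$ changes sign. By the Weierstrass theorem, a finite signed measure on $[-1,1]$ is determined by its moments. Agreement for all $k\ge k_0$ would thus make this measure equal to $\xi^{k_0-2}d\nu(\xi)$, which is nonnegative on $(0,1)$. This is a contradiction.

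The Gaussian and the function (\ref{eq:cross}) are positive and decay faster than any exponential. If $\mu$ is concentrated at zero, the returns are bounded. Otherwise $P(x=2k)\ge P(\lambda=2)\int\theta^{2k}d\mu$ decays at most exponentially. In both cases agreement is impossible, and (i) is proved.

(ii) \emph{The difference of two independent nonnegative real random variables never has a $q$-Gaussian density with $1\le q<3$.}

The characteristic function $\phi$ of a nonnegative variable is bounded and analytic in the upper half-plane, continuous up to the real axis, and not identically zero. Every such function satisfies the Paley-Wiener condition \cite{Koosis}
\[
\int_{-\infty}^{\infty}\frac{\ln|\phi(\omega)|}{1+\omega^{2}}\,d\omega>-\infty .
\]
The characteristic function $\phi_1\overline{\phi_2}$ of the difference therefore satisfies it too. A $q$-Gaussian density, on the other hand, is analytic in a strip around the real axis, where it decays at an integrable rate. Shifting the contour bounds its characteristic function by a multiple of $e^{-a|\omega|}$ for some $a>0$. The integral is then $-\infty$, and (ii) follows.

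\section{Conclusion}

We have calculated the return distribution of the dog-flea model for every even system size. In the infinite system it is given by Eq.~(\ref{eq:Rinf}). The relation $q=(\tau+2)/\tau$ holds for its tail, with $\tau=3/2$ and $q=7/3$ in place of the numerical values $1.517$ and $2.32$. The distribution is nevertheless not a $q$-Gaussian, and Eq.~(\ref{eq:minimax}) gives the best uniform accuracy that a $q$-Gaussian can reach for the unbinned probabilities.

For finite systems, Eq.~(\ref{eq:main}) describes the peak, the power-law regime and the cutoff with no fitted parameter and with relative error $O(1/N)$. The distribution rises above its limit before it decays exponentially. Its peak converges as $N^{-1}$, and the whole distribution converges as $N^{-1/2}$ in total variation.

Statements (i) and (ii) exclude exact identities only, so a $q$-Gaussian may still be a useful approximation in other models. They show that an exactly $q$-Gaussian return distribution requires broken detailed balance in the case of Markov recurrence times, and dependence between consecutive avalanches in the case of continuous sizes.

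\appendix
\section{Proof of Eq.~(\ref{eq:Sest})}

Let $k\ge2$ and $\alpha\in\{\frac12,1\}$, and extend the definitions of $y_i$ and $w_i$ to all $i\ge0$. By Eq.~(\ref{eq:eps}),
\begin{equation}\label{eq:w}
w_i=(2i+1)^{\alpha}+O\!\left((2i+1)^{\alpha-1}\right).
\end{equation}
Put $W(t)=\sum_{i\ge0}w_ie^{-(2i+1)t}$. For $\alpha=\frac12$, the identity $\sum_iv_iz^{i}=(1-z)^{-3/2}$ gives $W=\sqrt{\pi/2}\,e^{-t}(1-e^{-2t})^{-3/2}$. For $\alpha=1$ we have $W=\cosh t/(2\sinh^{2}t)$. In both cases
\begin{equation}\label{eq:W}
W(t)=\frac{\Gamma(1+\alpha)}{2t^{1+\alpha}}\,\Phi_\alpha(t),\qquad\Phi_{1/2}=\Phi,\quad\Phi_1=\Psi .
\end{equation}
Define also
\[
I=\frac2\pi\int_0^1y^{\alpha}(2-y)^{\alpha}(1-y)^{2k-2}dy,\qquad A=\frac{\Gamma(1+\alpha)}{\pi k^{1+\alpha}},\qquad t_0=\frac{2k}{n}.
\]
In the variable $(1-y)^{2}$, $I$ is a beta integral. It equals $f_\infty(k)$ for $\alpha=\frac12$ and $4/[\pi(4k^{2}-1)]$ for $\alpha=1$. Hence both $I/A$ and $A/I$ are $1+O(1/k)$. Moreover $t=t_0[1+O(1/n)]$. We must show that $S_\alpha=I\,\Phi_\alpha(t)[1+O(1/n)]$.

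\emph{The case $k\le n$.} For $y\ge0$ set
\[
h(y)=(2-y)^{\alpha}(1-y)^{2k-2}\,\mathbf 1_{\{y<1\}}-2^{\alpha}e^{-2ky}.
\]
This function is continuously differentiable, and we claim that
\begin{equation}\label{eq:h}
k|h(y)|+|h'(y)|\le Ce^{-ky}.
\end{equation}
For $y\le\frac12$ write $h=2^{\alpha}e^{-2ky}(e^{g}-1)$, where
\[
g(y)=\alpha\ln(1-y/2)-2\ln(1-y)+2k[y+\ln(1-y)] .
\]
Here $g(0)=0$, $e^{g}\le4$ and $|g'|\le5+4ky$. Thus $|e^{g}-1|\le4y(5+4ky)$, and Eq.~(\ref{eq:h}) follows. For $y\ge\frac12$ we bound the two terms of $h$ separately, using $1-y\le e^{-y}$. This gives $k|h|+|h'|\le Cke^{-2ky}$, which suffices because $ke^{-k/2}$ is bounded.

By Eq.~(\ref{eq:W}) and the definition of $h$,
\[
S_\alpha=A\,\Phi_\alpha(t_0)+\frac{4}{\pi n^{1+\alpha}}\sum_{i\ge0}w_ih(y_i),\qquad
I=A+\frac2\pi\int_0^\infty y^{\alpha}h(y)\,dy .
\]
Replace $w_i$ by $(2i+1)^{\alpha}=(ny_i)^{\alpha}$. By Eqs.~(\ref{eq:w}) and (\ref{eq:h}), the error is at most
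\[
\frac{C}{kn^{1+\alpha}}\sum_{m\ge1}m^{\alpha-1}e^{-mk/n}\le\frac{C\,\Gamma(\alpha)}{kn^{1+\alpha}}\left(\frac nk\right)^{\alpha}=O(A/n).
\]
The second term of $S_\alpha$ is now a Riemann sum of mesh $2/n$ for $I-A$. Its error is at most
\[
\frac Cn\int_0^\infty|(y^{\alpha}h)'|\,dy\le\frac Cn\int_0^\infty\left(\frac{y^{\alpha-1}}{k}+y^{\alpha}\right)e^{-ky}dy=O(A/n).
\]
Therefore
\[
S_\alpha=I\,\Phi_\alpha(t_0)-(I-A)\,[\Phi_\alpha(t_0)-1]+O(A/n).
\]
The middle term is $O(A/k)\,O(k/n)=O(A/n)$. Both $t_0$ and $t$ lie in $[0,3]$, where $\Phi_\alpha$ is smooth and positive, and they differ by $O(1/n)$. This settles the case $k\le n$.

\emph{The case $k>n$.} Put $r=1-1/n$, $p=2k-2\ge n$ and $m=2i+1$, so that $e^{-t}=r^{p+2}$. Let $z_+=\max(z,0)$. The inequalities $1-m/n\le r^{m}\le1-m/n+\binom m2n^{-2}$ imply
\[
0\le r^{mp}-(1-m/n)_+^{\,p}\le p\binom m2n^{-2}\,r^{m(p-1)} .
\]
We also have $0\le r^{mp}-e^{-mt}\le(2m/n)r^{mp}$, and $0\le2^{\alpha}-(2-y_i)^{\alpha}\le m/n$ for $y_i<1$. Finally,
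\[
r^{mp}\le r^{m(p-1)}\le8\,e^{-t}e^{-(m-1)p/(2n)} .
\]
Since $w_i\le Cm$, the sum in Eq.~(\ref{eq:S}) differs from $2^{\alpha}W(t)$ by at most
\[
\frac{Ce^{-t}}{n}\sum_{m\ge1}m^{2}\left[1+(m-1)\frac pn\right]e^{-(m-1)p/(2n)}=O(e^{-t}/n),
\]
where we used $p/n\ge1$. As $W(t)\ge e^{-t}$, this is a relative error $O(1/n)$. Equation (\ref{eq:W}) now gives
\[
S_\alpha=A\,(t_0/t)^{1+\alpha}\,\Phi_\alpha(t)\left[1+O(1/n)\right].
\]
For $k>n$, both $t_0/t$ and $A/I$ are $1+O(1/n)$. This completes the proof.

\end{document}
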